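\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mproblem}{Main Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\GL}{GL}
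\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title{The integer Carath\'eodory property of simplicial cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational cone in~$\R^n$ has the integer Carath\'eodory property if each of its lattice points is a non-negative integer combination of at most~$n$ elements of its Hilbert basis.
Cones without this property have been known since 1999, but it remained open whether a simplicial cone can be among them.
We construct simplicial counterexamples in every dimension $n \geq 27$.
We deduce that in these dimensions the property fails for almost all cones with any prescribed number of generators or inequalities.
The same method shows that almost no cone of dimension $n \geq 4$ has a unimodular triangulation by Hilbert basis elements.
\end{abstract}

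\maketitle

\section{Introduction}

The \emph{Hilbert basis} of a pointed rational cone $C \subseteq \R^n$ is the unique minimal generating set of the monoid $C \cap \Z^n$.
The \emph{integer Carath\'eodory rank} $\CR(C)$ is the least~$k$ such that every lattice point of~$C$ is a non-negative integer combination of at most~$k$ of these generators.
A full-dimensional cone with $\CR(C) = n$ is said to have the \emph{integer Carath\'eodory property} (ICP).
The subject goes back to work of Cook, Fonlupt \& Schrijver~\cite{CFS} on sparse solutions of integer programs.
Seb\H{o}~\cite{Sebo} proved that $\CR(C) \leq 2n-2$ for $n \geq 2$, and that all cones of dimension at most three have the ICP.
The property also holds for important combinatorial families, such as cones over matroid base polytopes~\cite{GR}.
It is not universal, however: Bruns, Gubeladze, Henk, Martin \& Weismantel~\cite{BGHMW} showed that it fails for a six-dimensional cone with ten extreme rays.

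This paper is about \emph{simplicial} cones, which have exactly~$n$ extreme rays.
Proofs of positive results, including those of Seb\H{o}, usually pass through simplicial subcones, and this led Kuhlmann~\cite{Kuhlmann} to ask whether every simplicial cone has the ICP.
He confirmed it for determinant at most five.
Aliev et al.~\cite{AHHKO} obtained the ICP for simplicial cones whose dual cone has small determinant, and Chervet, Grappe \& Vall\'ee~\cite{CGV}, who restate the question, proved it for simplicial box-totally dual integral cones in the non-negative orthant.
Counterexamples of any kind have been hard to find.
Reporting on years of computer search, Bruns~\cite{Bruns} suggests, as a heuristic, that almost all cones are even covered by unimodular subcones spanned by Hilbert basis elements.

Our tool is the class of \emph{$p$-power simplices}, that is, lattice simplices with quotient group~$(\Z_p)^r$.
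Abend \& Schymura~\cite{AS} reduced their problem on empty simplices to this class, and showed that it is parametrized by a single matrix block that can be chosen freely.
We fill this block with the facet normals of an arbitrary cone.
For large~$p$ we obtain a simplicial cone in which short lattice points of the given cone decompose exactly as they did before.
A theorem of Bruns \& Gubeladze~\cite{BG99} then lets us carry over the failure of the ICP, although the dimension has increased.

This answers Kuhlmann's question in the negative.
In Theorem~\ref{thm:main} we give, for every $n \geq 27$, an explicit simplicial cone $C \subseteq \R^n$ with
\[
\CR(C) \geq n + \lfloor n/27 \rfloor \,.
\]
In Section~\ref{sect:typical} we show that one simplicial counterexample forces almost all cones of its dimension, simplicial or not, to be counterexamples as well.
Here ``almost all'' refers to natural density, for a fixed number of generators or inequalities.
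The argument also applies to triangulations, where it gives the exact threshold:
\begin{center}
\smallskip
\begin{tabular}{c|c|c|c}
cones in $\R^n$ that have & $n \leq 3$ & $4 \leq n \leq 26$ & $n \geq 27$ \\ \hline
a unimodular Hilbert triangulation & all & almost none & almost none \\
the ICP & all & density unknown & almost none
\end{tabular}
\smallskip
\end{center}
The first column is Seb\H{o}'s theorem, and the entries ``almost none'' are Corollaries~\ref{cor:icp-rare} and~\ref{cor:triang-rare}.
In high dimensions, the integer analogue of Carath\'eodory's theorem is therefore the exception.

\section{Divisors in Cones and Problem Statement}
\label{sect:basics}

We first fix the terminology, and then rephrase the ICP in a way that does not mention the dimension.
By a \emph{cone} we mean a pointed, full-dimensional polyhedral cone in~$\R^n$.
It is \emph{rational} if it is generated by integer vectors; irrational cones will occur in Section~\ref{sect:typical}.
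We write $\pos(V)$ for the positive hull of a set of vectors or of the columns of a matrix, $C^\star$ for the dual cone of~$C$, and~$E_k$ for the $k \times k$ identity matrix.

Given a cone~$C$ and a point $z \in C \cap \Z^n$, the \emph{divisors} of~$z$ are the elements of
\[
D_C(z) := C \cap (z - C) \cap \Z^n \,.
\]
This set is finite, because~$C$ is pointed.
A non-zero point $h \in C \cap \Z^n$ is \emph{irreducible} if $D_C(h) = \{\zero,h\}$.
For rational~$C$ there are finitely many irreducible points, and they form the Hilbert basis $\Hilb(C)$.
A \emph{unimodular Hilbert cover} of~$C$ is a covering by cones $\pos(B)$, where each $B \subseteq \Hilb(C)$ is a basis of~$\Z^n$.
If these cones meet face to face, then together with their faces they form a \emph{unimodular Hilbert triangulation}.
A cone with such a cover clearly has the ICP.

\begin{definition}
A \emph{factorization} of $z \in C \cap \Z^n$ is a representation $z = \lambda_1 h_1 + \ldots + \lambda_s h_s$ with distinct irreducible points~$h_i$ and positive integers~$\lambda_i$.
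Its \emph{support} is $\{h_1,\ldots,h_s\}$.
We call~$z$ an \emph{obstruction} in~$C$ if the support of every factorization of~$z$ is linearly dependent.
\end{definition}

An obstruction may well have factorizations with far fewer than~$n$ terms.
Bruns \& Gubeladze showed that it nevertheless rules out the ICP.
Since everything below rests on this fact, we include their argument.

\begin{proposition}[{\cite[Thm.~6.1]{BG99}, see also~\cite{Bruns}}]
\label{prop:obstruction}
A rational cone has the ICP if and only if it contains no obstruction.
\end{proposition}

\begin{proof}
If $C \subseteq \R^n$ contains no obstruction, then each of its lattice points has a factorization with linearly independent support, and hence with at most~$n$ terms.

Conversely, let~$z$ be an obstruction.
Let~$\mathcal{B}$ be the family of linearly independent $n$-element subsets of $\Hilb(C)$, and let $N \in \N$ be a common multiple of their determinants.
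Remove from $\inter(C)$ all linear hyperplanes spanned by elements of $\Hilb(C)$, and all cones $\pos(B)$ with $B \in \mathcal{B}$ and $z \notin \pos(B)$.
The remaining set~$U$ is open and invariant under positive scaling.
It is non-empty, because the removed cones miss a neighborhood of~$z$.
So~$U$ contains arbitrarily large balls, and thus a point $w \in z + N\Z^n$.

Assume that~$w$ has a factorization whose support~$B$ has at most~$n$ elements.
As~$w$ lies in none of the removed hyperplanes, we have $B \in \mathcal{B}$.
As it lies in none of the removed cones, we have $z \in \pos(B)$.
The lattice generated by~$B$ contains~$w$ and~$N\Z^n$, and therefore contains~$z$.
Hence the coordinates of~$z$ with respect to~$B$ are non-negative integers, which is impossible for an obstruction.
\end{proof}

The proof shows slightly more: in a cone without the ICP, the lattice points that need more than~$n$ generators have positive lower density.

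What makes obstructions useful for us is that they survive every extension of the cone that creates no new divisors, even if the dimension goes up.

\begin{lemma}
\label{lem:transfer}
Let $C \subseteq \R^r$ and $C' \subseteq \R^n$ be cones, and let $\varphi \colon \R^r \to \R^n$ be an injective linear map with $\varphi(\Z^r) \subseteq \Z^n$ and $\varphi(C) \subseteq C'$.
Suppose that $z \in C \cap \Z^r$ satisfies
\[
D_{C'}(\varphi(z)) = \varphi(D_C(z)) \,.
\]
Then every factorization of $\varphi(z)$ in~$C'$ is the image of a factorization of~$z$ in~$C$.
In particular, if~$z$ is an obstruction in~$C$, then $\varphi(z)$ is an obstruction in~$C'$.
\end{lemma}

\begin{proof}
Let $\varphi(z) = \sum_i \lambda_i h_i'$ be a factorization.
Each~$h_i'$ is a divisor of~$\varphi(z)$, so $h_i' = \varphi(h_i)$ for some $h_i \in D_C(z)$, and injectivity gives $z = \sum_i \lambda_i h_i$.
If~$h_i$ were a sum of two non-zero lattice points of~$C$, then~$h_i'$ would be a sum of two non-zero lattice points of~$C'$.
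Hence all~$h_i$ are irreducible.
\end{proof}

\subsection*{Simplicial cones}

A cone in~$\R^n$ is \emph{simplicial} if it has the form $H\R^n_{\geq 0}$ for an invertible matrix~$H$.
If the columns of~$H$ are primitive integer vectors, then $|\det(H)|$ is called the \emph{multiplicity} of the cone.

\begin{mproblem}[Kuhlmann~\cite{Kuhlmann}]
Decide whether all rational simplicial cones have the ICP.
\end{mproblem}

Our starting point is the known non-simplicial counterexample.
Let $e_0,e_1,\ldots,e_5$ be the unit vectors of~$\R^6$, with coordinates $x_0,x_1,\ldots,x_5$.
The indices $1,\ldots,5$ are read cyclically, while the index~$0$ is kept apart.
For $1 \leq i \leq 5$ we put
\[
c_i := e_0 + 2(e_{i-1} + e_{i+1}) + e_{i-2} + e_{i+2} \,,
\]
so that $c_1 = (1,0,2,1,1,2)^\intercal$, and we let $C_{10} := \pos\{e_1,\ldots,e_5,c_1,\ldots,c_5\}$.

\begin{theorem}[{\cite{BG99,BGHMW}, see also~\cite[Sect.~4]{Bruns}}]
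\label{thm:C10}
The cone~$C_{10}$ has exactly~$27$ facets, and its Hilbert basis is $\{e_1,\ldots,e_5,c_1,\ldots,c_5\}$.
It does not have the ICP.
\end{theorem}

\section{A Reduction to \texorpdfstring{$p$}{p}-power cones}
\label{sect:reduction}

In this section we move obstructions from arbitrary rational cones into simplicial ones.
The dual of a rational cone in~$\R^r$ contains a basis of~$\Z^r$.
After a unimodular transformation, the cone therefore lies in the non-negative orthant and can be written as
\[
C(A) := \left\{ x \in \R^r : x \geq \zero ,\ Ax \geq \zero \right\} \quad \textrm{ for some } \quad A \in \Z^{k \times r} \,.
\]

\begin{definition}
Let $A \in \Z^{k \times r}$ and let~$p$ be a prime.
The \emph{$p$-power cone} of~$A$ is
\[
C_p(A) := \left\{ (u,x) \in \R^k \times \R^r : x \geq \zero ,\ Ax + p\,u \geq \zero \right\} \,.
\]
\end{definition}

This cone is rational and simplicial, of dimension $n = k+r$.
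Indeed, we have
\begin{align}
C_p(A) = H\R^n_{\geq 0} \quad \textrm{ for } \quad H = \begin{pmatrix} E_k & -A \\ 0 & p\,E_r \end{pmatrix} \,, \label{eqn:H}
\end{align}
because $p\,H^{-1}(u,x) = (Ax + p\,u,\, x)$.
Let $\Delta_p(A)$ be the convex hull of the origin and the columns of~$H$.
Since $\Z^n / H\Z^n \cong (\Z_p)^r$, this is a $p$-power simplex, and $C_p(A)$ is its cone at the origin.
Reducing the block~$-A$ modulo~$p$ by row operations gives the normal form of~\cite[Sect.~3]{AS}.

The subspace $u = \zero$ meets $C_p(A)$ in a copy of~$C(A)$.
The next result says that for large~$p$, the divisors of a given point cannot leave this subspace.
For a vector~$a$, we let~$a^+$ be the vector obtained by replacing all negative entries by zero.

\begin{theorem}
\label{thm:embedding}
Let $A \in \Z^{k \times r}$ have rows $a_1,\ldots,a_k$, and assume that $C(A)$ is full-dimensional.
Let $z \in C(A) \cap \Z^r$, and let~$p$ be a prime with $p > \langle a_j^+, z \rangle$ for all~$j$.
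Then
\[
D_{C_p(A)}\big((\zero,z)\big) = \{\zero\} \times D_{C(A)}(z) \,.
\]
In particular, if~$z$ is an obstruction in $C(A)$, then $C_p(A)$ does not have the ICP.
\end{theorem}

\begin{proof}
The inclusion ``$\supseteq$'' is clear.
Let $(u,x)$ be a divisor of $(\zero,z)$, so that both $(u,x)$ and $(-u,z-x)$ belong to $C_p(A)$.
Then $\zero \leq x \leq z$, and for every~$j$ we get
\[
-p\,u_j \leq \langle a_j, x \rangle \leq \langle a_j^+, z \rangle < p \quad \textrm{ and } \quad p\,u_j \leq \langle a_j, z - x \rangle \leq \langle a_j^+, z \rangle < p \,.
\]
As~$u$ is integral, it follows that $u = \zero$.
Thus~$x$ and $z-x$ lie in~$C(A)$, that is, $x \in D_{C(A)}(z)$.
The last claim follows from Lemma~\ref{lem:transfer}, applied to $\varphi(x) = (\zero,x)$, and Proposition~\ref{prop:obstruction}.
\end{proof}

\begin{remark}
\label{rem:facets}
If one does not insist on a $p$-power cone, redundant inequalities can be avoided.
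Write a rational cone with~$m$ facets as $\{x \in \R^r : Gx \geq \zero,\ Ax \geq \zero\}$, where~$G$ consists of~$r$ linearly independent facet normals and~$A$ of the other $m-r$.
The cone $\{(u,x) : Gx \geq \zero,\ Ax + p\,u \geq \zero\}$ is simplicial.
For a divisor $(u,x)$ of $(\zero,z)$, the inequalities $\zero \leq Gx \leq Gz$ bound~$x$ independently of~$p$, and so again $u = \zero$ for large~$p$.
Hence every counterexample to the ICP with~$m$ facets yields a simplicial counterexample of dimension~$m$.
\end{remark}

\section{Dimension 27 and the Choice of the Prime}
\label{sect:27}

We now apply the reduction to~$C_{10}$.
This requires its inequalities and an explicit obstruction.
Let $A_{10} \in \Z^{21 \times 6}$ be the matrix whose rows are the linear forms below the second horizontal line of the following table, where $1 \leq i \leq 5$.
\[
\begin{array}{l|c|l}
\textrm{linear form} & \textrm{values at } c_{i-2},\ldots,c_{i+2} & \textrm{vanishes at} \\ \hline
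x_0 & 1,1,1,1,1 & e_1,\ldots,e_5 \\
x_i & 1,2,0,2,1 & e_{i \pm 1},\, e_{i \pm 2},\, c_i \\ \hline
x_1 + \ldots + x_5 - 6x_0 & 0,0,0,0,0 & c_1,\ldots,c_5 \\
x_{i-1} + x_{i+1} - x_0 & 2,0,3,0,2 & e_i,\, e_{i \pm 2},\, c_{i \pm 1} \\
x_{i-2} + x_{i+2} - 2x_0 & 0,1,0,1,0 & e_i,\, e_{i \pm 1},\, c_{i \pm 2} \\
x_{i-1} + x_{i+1} + 2x_{i-2} + 2x_{i+2} - 7x_0 & 0,0,1,0,0 & e_i,\, c_{i \pm 1},\, c_{i \pm 2} \\
3x_i + 2x_{i-1} + 2x_{i+1} - 8x_0 & 1,0,0,0,1 & e_{i \pm 2},\, c_i,\, c_{i \pm 1}
\end{array}
\]

\begin{lemma}
\label{lem:facets}
We have $C_{10} = C(A_{10})$.
\end{lemma}

\begin{proof}
Each of the~$27$ forms in the table is non-negative at all ten generators, and it vanishes at the five linearly independent generators in the last column.
So these forms define~$27$ distinct facets of~$C_{10}$, and by Theorem~\ref{thm:C10} there are no others.
\end{proof}

The next statement is the counterexample of~\cite{BGHMW}.
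We give a short proof for the reader's convenience.

\begin{lemma}
\label{lem:z10}
Every factorization of $z_{10} := (9,13,13,13,13,13)^\intercal$ in~$C_{10}$ has at least seven terms.
In particular, $z_{10}$ is an obstruction.
\end{lemma}

\begin{proof}
All forms in the table are positive at~$z_{10}$, so $z_{10} \in C_{10}$.
Write $z_{10} = \sum_{i=1}^5 (\alpha_i e_i + \beta_i c_i)$ with non-negative integers $\alpha_i,\beta_i$.
Comparing coordinates gives
\[
\beta_1 + \ldots + \beta_5 = 9 \quad \textrm{ and } \quad \alpha_i = 4 + \beta_i - \beta_{i-1} - \beta_{i+1} \,,
\]
and substitution shows that
\[
\alpha_1 + \ldots + \alpha_5 = 11 \quad \textrm{ and } \quad \beta_i = 4 + \alpha_i - \alpha_{i-2} - \alpha_{i+2} \,.
\]
If $\beta_i = 0$, then $\beta_{i-1} + \beta_{i+1} \leq 4$.
Thus $\beta_i = \beta_{i+2} = 0$ would bound the sum of all~$\beta_j$ by~$8$.
So~$\beta$ has at most two zeros, and two zeros must be cyclically adjacent.
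In the same way, $\alpha_i = \alpha_{i+1} = 0$ would bound the sum of all~$\alpha_j$ by~$8$.
So~$\alpha$ has at most two zeros, and they cannot be adjacent.

Assume that at least four of the ten coefficients vanish.
Then~$\alpha$ and~$\beta$ have two zeros each, and by cyclic symmetry we may take $\beta_4 = \beta_5 = 0$.
Using $\beta_1 + \beta_2 + \beta_3 = 9$ we obtain
\[
\alpha_2 = 2\beta_2 - 5 \,, \quad \alpha_1 + \alpha_3 = 17 - 3\beta_2 \,, \quad \alpha_1 + \alpha_4 = 2\beta_1 - 1 \,, \quad \alpha_3 + \alpha_5 = 2\beta_3 - 1 \,.
\]
None of these numbers is zero.
This excludes all five pairs of non-adjacent indices as zeros of~$\alpha$, a contradiction.
\end{proof}

We can now solve the Main Problem.

\begin{theorem}
\label{thm:main}
For every prime $p \geq 97$, the simplicial cone $C_p(A_{10}) \subseteq \R^{27}$ has multiplicity~$p^6$ and does not have the ICP.
Moreover, for every $n \geq 27$ there is a rational simplicial cone $C \subseteq \R^n$ with
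\[
\CR(C) \geq n + \lfloor n/27 \rfloor \,.
\]
\end{theorem}

\begin{proof}
The positive entries of each row of~$A_{10}$ sum to at most~$7$, so that $\langle a_j^+, z_{10} \rangle \leq 7 \cdot 13 = 91 < p$.
By Lemmas~\ref{lem:facets} and~\ref{lem:z10} and Theorem~\ref{thm:embedding}, we get $\CR(C_p(A_{10})) \geq 28$.
Every column of~$A_{10}$ has an entry~$\pm 1$.
Hence the columns of the matrix~$H$ in~\eqref{eqn:H} are primitive, and the multiplicity is $\det(H) = p^6$.

The Hilbert basis of a product $C' \times C''$ is $(\Hilb(C') \times \{\zero\}) \cup (\{\zero\} \times \Hilb(C''))$, and therefore $\CR(C' \times C'') = \CR(C') + \CR(C'')$.
For $n = 27q + s$ with $0 \leq s < 27$, the product of~$q$ copies of $C_p(A_{10})$ with $\R^s_{\geq 0}$ is simplicial and has integer Carath\'eodory rank at least $28q + s = n + q$.
\end{proof}

Covering problems for cones are often reduced to vertex cones of \emph{empty} simplices, which contain no lattice points besides their vertices (cf.~\cite[Rem.~1.2]{BG02}).
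The ICP fails even in this class.

\begin{corollary}
For every prime $p \geq 97$, there is an empty $p$-power simplex with a vertex at the origin whose cone at this vertex does not have the ICP.
\end{corollary}

\begin{proof}
Let~$A$ arise from~$A_{10}$ by appending~$p$ copies of each row of~$E_6$.
Then $C(A) = C_{10}$, and Theorem~\ref{thm:embedding} still applies to~$z_{10}$.
So $C_p(A)$ does not have the ICP.

Assume that $(u,x)$ is a lattice point of $\Delta_p(A)$ other than a vertex.
The integer vector $(Ax + p\,u,\, x)$ then has all its entries in $\{0,\ldots,p-1\}$, it is non-zero, and its entries sum to at most~$p$.
If $x = \zero$, all entries would be divisible by~$p$; so $x_i \geq 1$ for some~$i$.
The~$p$ entries that belong to the copies of the $i$th unit row are congruent to~$x_i$ modulo~$p$, and hence equal to~$x_i$.
The sum of all entries is therefore at least $(p+1)x_i > p$, a contradiction.
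\end{proof}

Some lower bound on~$p$ is necessary in these results, as the following simple observation shows.

\begin{proposition}
Every $2$-power cone has the ICP.
\end{proposition}

\begin{proof}
The map $2H^{-1}$ turns the cone into~$\R^n_{\geq 0}$, and~$\Z^n$ into a lattice~$\Lambda$ with $2\Z^n \subseteq \Lambda \subseteq \Z^n$.
An irreducible point is then either twice a unit vector or a $0/1$-vector.
We show by induction on~$s$ that a point $z \in \Lambda \cap \R^n_{\geq 0}$ with~$s$ non-zero entries has a factorization with at most~$s$ terms.
This is clear if no irreducible $0/1$-vector divides~$z$.
Otherwise, we subtract from~$z$ the largest possible multiple of such a vector, which decreases the number of non-zero entries.
\end{proof}

\begin{question}
What is the smallest prime~$p$ for which some $p$-power cone fails to have the ICP?
\end{question}

\section{Large Generators and the Typical Cone}
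\label{sect:typical}

The cones of Theorem~\ref{thm:main} look very special.
In this last section we show that their behavior is the typical one.

For $m \geq n \geq 2$, let $\Omega_{n,m}$ be the set of real $n \times m$ matrices of rank~$n$ for which some linear form is positive on all columns.
This is a non-empty open semialgebraic set.
For $V \in \Omega_{n,m}$, both $\pos(V)$ and $\pos(V)^\star = \{x : V^\intercal x \geq \zero\}$ are cones, and for $m = n$ they are simplicial.
Throughout, $\cP$ denotes a property of rational cones that is invariant under $\GL_n(\Z)$.

\begin{definition}
The property~$\cP$ is \emph{rare} in dimension~$n$ if, for every fixed $m \geq n$,
\[
\lim_{R \to \infty} \frac{\#\left\{ V \in \Omega_{n,m} \cap \{-R,\ldots,R\}^{n \times m} : \pos(V) \textrm{ or } \pos(V)^\star \textrm{ has } \cP \right\}}{\#\left( \Omega_{n,m} \cap \{-R,\ldots,R\}^{n \times m} \right)} = 0 \,.
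\]
A lattice point~$z$ of a cone $S \subseteq \R^n$ is a \emph{witness} against~$\cP$ if no rational cone $C \supseteq S$ with $D_C(z) = D_S(z)$ has~$\cP$.
\end{definition}

Our aim is to prove that a witness in one simplicial cone makes~$\cP$ rare.
This needs three ingredients.
For cones $C,C'$ we write $C \prec C'$ if $C \setminus \{\zero\} \subseteq \inter(C')$.
Equivalently, $\langle x,y \rangle > 0$ for all non-zero $x \in C$ and $y \in (C')^\star$.
In particular, $C \prec C'$ holds if and only if $(C')^\star \prec C^\star$.

The first ingredient is that a small enlargement of a cone creates no new divisors.

\begin{lemma}
\label{lem:enlarge}
Let $S \subseteq \R^n$ be a simplicial cone and let $z \in S \cap \Z^n$.
Then there are simplicial cones $S',S''$ with $S \prec S' \prec S''$ and $D_{S''}(z) = D_S(z)$.
\end{lemma}

\begin{proof}
Let~$S$ be given by $f_1,\ldots,f_n \geq 0$, and put $f := f_1 + \ldots + f_n$.
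For $\varepsilon \geq 0$, the inequalities $f_i + \varepsilon f \geq 0$ define a simplicial cone~$S_\varepsilon$.
Adding them up shows that~$f$ is positive on $S_\varepsilon \setminus \{\zero\}$, and so $S_\varepsilon \prec S_{\varepsilon'}$ whenever $\varepsilon < \varepsilon'$.
As~$\varepsilon$ decreases to zero, the finite sets $D_{S_\varepsilon}(z)$ decrease, and their intersection is $D_S(z)$.
Hence $D_{S_\varepsilon}(z) = D_S(z)$ for some $\varepsilon > 0$, and we take $S' = S_{\varepsilon/2}$ and $S'' = S_\varepsilon$.
\end{proof}

The second ingredient is that every cone looks simplicial when it is magnified along a flag of faces.
Degenerations of this kind go back to Benz\'ecri~\cite{Benzecri}.

\begin{lemma}
\label{lem:flag}
For every cone $C \subseteq \R^n$ there are $g \in \GL_n(\R)$ and an upper triangular matrix~$u$ with ones on the diagonal, such that
\[
\R^n_{\geq 0} \subseteq g^{-1} C \subseteq u\,\R^n_{\geq 0} \,.
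\]
\end{lemma}

\begin{proof}
Take a complete flag of faces $\{\zero\} = F_0 \subset F_1 \subset \ldots \subset F_n = C$.
For each $1 \leq j \leq n$, choose $v_j \in F_j \setminus F_{j-1}$, and a linear form~$f_j$ that is non-negative on~$C$, vanishes on~$F_{j-1}$, and satisfies $f_j(v_j) = 1$.
The matrix $M = (f_i(v_j))_{i,j}$ is upper triangular with ones on the diagonal.
Hence $g = (v_1,\ldots,v_n)$ is invertible, and
\[
g\,\R^n_{\geq 0} \subseteq C \subseteq \{x : f_1(x),\ldots,f_n(x) \geq 0\} = g M^{-1} \R^n_{\geq 0} \,. \qedhere
\]
\end{proof}

The third ingredient is Moore's ergodicity theorem.
The idea of studying the lattice points near the boundary of a generic simplicial cone through the action of diagonal matrices is familiar from work of Kontsevich \& Suhov~\cite{KontsevichSuhov} on Klein polyhedra.

\begin{theorem}[{Moore~\cite{Moore} (cf.~\cite[Ch.~2]{Zimmer})}]
\label{thm:moore}
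If the powers of $b \in \SL_n(\R)$ form an unbounded set, then right multiplication by~$b$ is ergodic on $\SL_n(\Z) \backslash \SL_n(\R)$ with respect to the invariant probability measure.
\end{theorem}

We use it in the following form, which follows from Birkhoff's ergodic theorem.
Given a non-empty open set $\cO \subseteq \SL_n(\R)$, for almost every $h \in \SL_n(\R)$ there are infinitely many $k \in \N$ with $h b^k \in \SL_n(\Z) \cdot \cO$.

\begin{theorem}
\label{thm:rare}
If some simplicial cone in~$\R^n$ contains a witness against~$\cP$, then~$\cP$ is rare in dimension~$n$.
\end{theorem}

\begin{proof}
Let~$z$ be a witness in the simplicial cone~$S$, and choose $S',S''$ as in Lemma~\ref{lem:enlarge}.
We call a cone~$C$ \emph{trapped} if
\[
S \prec \gamma\, C \prec S'' \quad \textrm{ for some } \quad \gamma \in \GL_n(\Z) \,.
\]
In this case $D_S(z) \subseteq D_{\gamma C}(z) \subseteq D_{S''}(z) = D_S(z)$.
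So a trapped rational cone does not have~$\cP$.

\smallskip
\noindent \emph{Step 1:} For every cone~$C$, the cone $hC$ is trapped for almost every $h \in \GL_n(\R)$.

Right multiplication by a fixed invertible matrix preserves null sets.
By Lemma~\ref{lem:flag} we may thus assume that $\R^n_{\geq 0} \subseteq C \subseteq u\,\R^n_{\geq 0}$, with~$u$ as in that lemma.
Whether $hC$ is trapped does not change if we multiply~$h$ by a positive scalar, or from the left by $\diag(-1,1,\ldots,1)$.
It therefore suffices to prove the claim for almost every $h \in \SL_n(\R)$.

Consider the set
\[
\cO := \left\{ g \in \SL_n(\R) : S \prec g\,\R^n_{\geq 0} \prec S'' \right\} \,.
\]
It is open.
It is also non-empty, as we see by suitably ordering and scaling the generators of~$S'$.
Fix a non-empty open set~$\cO_0$ whose closure is a compact subset of~$\cO$.
Fix also a diagonal matrix $a \in \SL_n(\R)$ with positive and strictly increasing diagonal entries.
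Then $u_k := a^k u a^{-k}$ tends to~$E_n$ as $k \to \infty$.
Since~$a$ preserves the orthant, we have
\[
\R^n_{\geq 0} \subseteq a^k C \subseteq u_k\,\R^n_{\geq 0} \,.
\]

Apply Theorem~\ref{thm:moore} to $b = a^{-1}$.
For almost every~$h$, there are infinitely many~$k$ and matrices $\gamma_k \in \SL_n(\Z)$ with $g_k := \gamma_k h a^{-k} \in \cO_0$.
If such a~$k$ is large enough, then compactness gives $g_k u_k \in \cO$.
We conclude that
\[
S \prec g_k\,\R^n_{\geq 0} \subseteq g_k a^k C \subseteq g_k u_k\,\R^n_{\geq 0} \prec S'' \,.
\]
As $g_k a^k C = \gamma_k h C$, the cone $hC$ is trapped.

\smallskip
Now fix $m \geq n$ and write $\Omega = \Omega_{n,m}$.
Let~$W$ be the set of all $V \in \Omega$ for which both $\pos(V)$ and $\pos(V)^\star$ are trapped.

\smallskip
\noindent \emph{Step 2:} The set~$W$ is open.

Duality reverses the relation~$\prec$.
So it is enough to check that $T \prec \pos(V) \prec T'$ is an open condition on $V \in \Omega$, for fixed simplicial cones~$T$ and~$T'$.
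The second relation says that all columns of~$V$ lie in $\inter(T')$.
The first says that every generator of~$T$ equals $V\lambda$ for some~$\lambda$ with positive entries.
Both persist under small perturbations of~$V$, the latter because~$V$ has rank~$n$.

\smallskip
\noindent \emph{Step 3:} The set $\Omega \setminus W$ has measure zero.

We have $\pos(hV) = h \pos(V)$ and $\pos(hV)^\star = h^{-\intercal} \pos(V)^\star$, and the map $h \mapsto h^{-\intercal}$ preserves null sets.
By Step~1, every $V \in \Omega$ thus satisfies $hV \in W$ for almost all~$h$.
By Fubini's theorem there is one $h \in \GL_n(\R)$ such that $hV \in W$ for almost all $V \in \Omega$.
The claim follows, since $V \mapsto hV$ is an invertible linear map that sends~$\Omega$ onto itself.

\smallskip
\noindent \emph{Step 4:} Counting integer matrices.

The set $K := [-1,1]^{n \times m} \cap (\overline{\Omega} \setminus W)$ is compact by Step~2.
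It has measure zero by Step~3, because the boundary of the semialgebraic set~$\Omega$ is a null set.
Hence the volume of the $\delta$-neighborhood of~$K$ tends to zero with~$\delta$, and so~$K$ contains $o(R^{nm})$ points of $\frac{1}{R}\Z^{n \times m}$.
If $V \in \Omega \cap \{-R,\ldots,R\}^{n \times m}$ is such that $\pos(V)$ or $\pos(V)^\star$ has~$\cP$, then $\frac{1}{R}V$ is one of these points.
On the other hand, $\Omega$ is non-empty, open, and invariant under positive scaling.
So there is a constant $c > 0$ such that $\Omega \cap \{-R,\ldots,R\}^{n \times m}$ has at least $cR^{nm}$ elements for all large~$R$.
\end{proof}

By Lemma~\ref{lem:transfer} and Proposition~\ref{prop:obstruction}, every obstruction is a witness against the ICP, and every rational cone without the ICP contains one.
Together with Theorem~\ref{thm:main}, this gives the announced statement.

\begin{corollary}
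\label{cor:icp-rare}
In each dimension $n \geq 2$, either all rational simplicial cones have the ICP, or the ICP is rare.
For every $n \geq 27$ it is rare, and so is the existence of a unimodular Hilbert cover.
\end{corollary}

\subsection{Triangulations and the case \texorpdfstring{$p=5$}{p=5}}

Four-dimensional cones without a unimodular Hilbert triangulation were found by Bouvier \& Gonzalez-Sprinberg~\cite{BGS} and by Firla \& Ziegler~\cite{FZ}.
To apply Theorem~\ref{thm:rare} we need a witness, and we find one in a $5$-power cone.
Kuhlmann~\cite{Kuhlmann} showed that this cone has a unimodular Hilbert cover.
The crossing of forced edges that we use is of the kind that appears in work of Kantor \& Sarkaria~\cite{KantorSarkaria} on empty tetrahedra.

\begin{corollary}
\label{cor:triang-rare}
Having a unimodular Hilbert triangulation is rare in every dimension $n \geq 4$.
\end{corollary}

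\begin{proof}
Take $A = (4,2,3)^\intercal$, and use the forms $x$, $4x + 5u_1$, $2x + 5u_2$, $3x + 5u_3$ that define $C_5(A)$ as coordinates.
The cone becomes $\R^4_{\geq 0}$, and the lattice becomes $\Lambda = 5\Z^4 + \Z\,(1,4,2,3)$, which has determinant~$125$.
The Hilbert basis consists of the generators $r_1,\ldots,r_4$, which are five times the unit vectors, and the four non-zero lattice points of $[0,5)^4$, namely
\[
h_1 = (1,4,2,3) \,, \quad h_2 = (2,3,4,1) \,, \quad h_3 = (3,2,1,4) \,, \quad h_4 = (4,1,3,2) \,.
\]
Let $S = \R^n_{\geq 0}$, equipped with the lattice $\Lambda \times \Z^{n-4}$, and extend all these vectors by zeros.
By Theorem~\ref{thm:rare}, it suffices to show that $z = (10,10,10,10)$ is a witness.

Let $C \supseteq S$ be a rational cone with $D_C(z) = D_S(z)$, and assume that~$\cT$ is a unimodular Hilbert triangulation of~$C$.
Let $\tau \in \cT$ be the member that contains the divisor $w = (10,10,5,5)$ of~$z$ in its relative interior.
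Then~$w$ is a positive integer combination of the generators of~$\tau$.
These generators divide~$z$ in~$C$, so they lie in~$S$, and they are irreducible in~$S$ because they are irreducible in~$C$.
They therefore form the support of a factorization of~$w$ in~$S$.
Looking at the third and fourth coordinates, we find that this support is one of
\[
\{r_1,r_2,r_3,r_4\} \,, \quad \{r_1,r_2,h_2,h_3\} \,, \quad \{r_1,r_2,h_1,h_4\} \,.
\]
The absolute values of their determinants are $625$, $375$ and $125$, so only the last one is part of a lattice basis.
Hence $\pos\{h_1,h_4\} \in \cT$.
The same argument for $w' = (5,5,10,10)$ gives $\pos\{h_2,h_3\} \in \cT$.
These two distinct members of~$\cT$ both contain $h_1 + h_4 = h_2 + h_3$ in their relative interior, a contradiction.
\end{proof}

By Seb\H{o}'s theorem~\cite{Sebo}, every rational cone of dimension at most three has a unimodular Hilbert triangulation, so the range in Corollary~\ref{cor:triang-rare} is best possible.
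For the ICP we do not know the corresponding threshold.

\begin{question}
What is the smallest dimension~$n_0$ of a rational simplicial cone without the ICP?
\end{question}

We have $4 \leq n_0 \leq 27$, and by Remark~\ref{rem:facets} the number~$n_0$ is also the least number of facets of any counterexample.
Note that Theorem~\ref{thm:rare} gives no rate of convergence and says nothing about cones with small generators.
It is therefore consistent with the scarcity of counterexamples in the experiments of~\cite{Bruns}.

\end{document}
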